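# Relaxing the checklist: a provably long-lived discrete time crystal from on-site disorder alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard blueprint for programming a discrete time crystal (DTC) calls for disorder in the Ising couplings, because the π pulse echoes out random longitudinal fields. We prove that a long-lived DTC needs no coupling disorder. Take a kicked Ising chain with one coupling and one pulse error ε throughout, and program only the longitudinal fields. With high probability, a given even spin then shows period doubling from every initial state for at least $\exp(\varepsilon^{-a})$ cycles, in an arbitrarily long chain. We obtain the averaged signal in closed form over this whole period. With two alternating pulse angles, the same kind of lifetime holds for any sequence of non-trivial couplings and any weak coherent gate errors. The proof also covers the canonical random-coupling DTC and assumes nothing about level statistics. Under depolarizing noise, we prove that the signal decays at the single-qubit rate, independently of system size.

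## I. Introduction

Programmable quantum processors are natural laboratories for driven many-body systems, and the discrete time crystal [2] has been their leading test case. Ippoliti, Kechedzhi, Moessner, Sondhi and Khemani [1] drew up a checklist for realizing it and designed a circuit for Google's Sycamore processor. Their simulations of up to 22 qubits showed period doubling from generic bitstrings, with a lifetime limited by hardware noise. An experiment followed [3].

Two questions remain. The first concerns resources. The most demanding item on the checklist is disorder in the two-qubit couplings, which requires several calibrated gates per bond and is unavailable on many platforms. Is it needed? The second concerns guarantees. Simulations and experiments reach modest sizes and times, and slow thermalization is hard to exclude. What lifetime can be proved, for every initial state and in the thermodynamic limit?

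We show that single-qubit $Z$ rotations can supply all the disorder, and we prove a stretched-exponential lifetime. We do not prove an infinite lifetime, and our theorems concern small imperfections.

Section II reviews the disorder requirement and earlier rigorous work. Section III defines the circuits and states the main results. Section IV treats noise, and Sec. V discusses what remains open. The appendices contain the construction on which the proofs rest.

## II. Disorder and the discrete time crystal

### A. The requirement of Ising-even disorder

A π pulse reverses a field $h_jZ_j$ but preserves a coupling $J_jZ_jZ_{j+1}$. Over two periods, field disorder therefore survives only through the pulse error, which is also what moves domain walls. References [1,4] concluded that a many-body localized (MBL) DTC needs random couplings. With fields alone, only special initial states were expected to oscillate for long. The proposed test of this distinction is to measure site-resolved autocorrelators from many bitstrings.

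### B. What has been proved

Prethermalization theorems [5,6] give long-lived *extensive* quantities, such as an effective energy or the number of domain walls. They do not keep a generic bitstring in place.

Results on local memory concern static Hamiltonians. MBL follows from an unproved assumption of limited level attraction [7–9], and holds unconditionally with heavy-tailed weak links [9]. McDonough, Lemm and Lucas [11] obtain quasi-polynomial time scales in any dimension. De Roeck, Giacomin, Huveneers and Prośniak [10] localize a chain of length $N$ at coupling ε with probability at least $e^{-\varepsilon^cN}$, which implies stretched-exponential memory.

The last result is the closest to ours in method. It requires a static Hamiltonian with an independent random energy of order one on every site. Our main example is a Floquet circuit whose unperturbed two-period spectrum contains no disorder at all. To our knowledge, no comparable lifetime has been published even for the random-coupling DTC circuit.

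## III. Programming a DTC without coupling disorder

### A. Floquet circuits

Take a ring of $L\ge100$ qubits, with $L$ even, and the three-layer circuit

$$
\prod_j\left(e^{-ig_jX_j}e^{-ih_jZ_j}\right)\prod_{j\ \rm odd}e^{-iJ_jZ_jZ_{j+1}}\prod_{j\ \rm even}e^{-iJ_jZ_jZ_{j+1}}. \tag{1}
$$

The Floquet unitary $U$ is obtained by following each gate with an error $e^{-iE}$. Here $E$ is any Hermitian operator on that gate's qubits with $\|E\|\le\lambda$. Errors may differ between gates, but they repeat in every period and are independent of the disorder. They include the residual iSWAP and $Z$ rotations of Ref. [1], and need not respect any symmetry.

"Random" below means independent on $[0,\pi]$, with densities at most ρ. We consider three drives.

**Drive 1: uniform couplings and pulses.** Let $J_j=J\notin\frac\pi4\mathbb Z$ and $g_j=(\pi-\varepsilon)/2$ for all $j$. The field $h_j$ equals $\pi/2$ on even sites and is random on odd sites. We assume $\lambda\le\varepsilon^{5/2}$ and set $\eta=\varepsilon>0$.

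**Drive 2: arbitrary couplings.** Let $J_j$ be any fixed sequence with $|\sin2J_j|\ge s_0>0$. On even sites $g_j=\pi/2$, and $h_j$ takes any fixed value. On odd sites $g_j=\pi/2-\beta$ for a fixed $\beta\in(0,\pi/2)$, and $h_j$ is random. We set $\eta=\lambda$.

**Drive 3: the canonical model.** The $J_j$ are random, the $h_j$ take any fixed values, and $g_j=\pi/2$. We set $\eta=\lambda$.

In Drives 2 and 3, pulse errors are included in $E$. Drive 2 admits every arrangement of the eight couplings of Ref. [1], and also a single controlled-$Z$ gate repeated on every bond. We call the even sites *protected* in Drives 1 and 2, and all sites protected in Drive 3.

### B. Diagnostics of spatiotemporal order

Write $Z_i(n)=U^{-n}Z_iU^n$. Our three theorems hold with an absolute constant $a>0$, for all η below a threshold depending only on $J,\beta,s_0,\rho$. Set

$$
T=\eta^{-a\min(L,\ \eta^{-a})}. \tag{2}
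$$

This time grows exponentially with $L$ until it reaches a stretched exponential in $1/\eta$.

**Theorem 1 (period doubling from every state).** *For each of the three drives and each protected site $i$, with probability at least $1-\eta^a$,*

$$
\|Z_i(n)-(-1)^nZ_i\|\le\eta^a\qquad\text{for all }0\le n\le T. \tag{3}
$$

This is an operator-norm bound, so one good disorder realization serves all initial states. If it holds at $i$ and $j$, then $\|Z_i(n)Z_j(n)-Z_iZ_j\|\le2\eta^a$ at any separation. The glassy spatial order of a bitstring is therefore preserved too.

For Drive 1 we can also evaluate the site- and disorder-averaged autocorrelator used in Ref. [1]. For a bitstring $b\in\{\pm1\}^L$, put

$$
C_b(n)=\frac1L\sum_jb_j\,\mathbb E\langle b|Z_j(n)|b\rangle,\qquad
\nu_b=\frac1L\#\{j\text{ odd}:b_{j-1}\ne b_{j+1}\}.
$$

**Theorem 2 (the averaged signal).** *In Drive 1, let the odd-site fields be uniformly distributed. For every bitstring $b$ and all $0\le n\le T$,*

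$$
\Big|(-1)^nC_b(n)-1+\nu_b\big[1-\mathcal J_0(\varepsilon n)\big]\Big|\le\varepsilon^a, \tag{4}
$$

*where $\mathcal J_0$ is the Bessel function.*

Up to this error, the signal settles on the plateau $1-\nu_b$. This is at least $1/2$ for every bitstring, and is $3/4$ on average.

### C. How fields replace couplings

Consider a spin with pulse $g=\pi/2-\alpha$ and field $h$, whose neighbors flip perfectly and exert an Ising field ϑ. Up to a phase and a $Z$ rotation of the basis, its two-period evolution is

$$
M=e^{i\alpha(X\cos h+Y\sin h)}e^{-i\vartheta Z}e^{i\alpha(X\cos h-Y\sin h)}e^{-i\vartheta Z}.
$$

Its eigenvalues are $e^{\pm i\Omega}$, and taking the trace gives

$$
\cos\Omega=\cos^2\alpha\,\cos2\vartheta-\sin^2\alpha\,\cos2h. \tag{5}
$$

In Drive 1, antiparallel neighbors give $\vartheta=0$, and a domain wall hops with amplitude about $2\alpha\cos h$. This vanishes on even sites, so to first order each wall is trapped beside an odd site. Parallel neighbors give $\vartheta=\pm2J$, and the eigenphases become $\pm[4J+\alpha^2\zeta(h)]+O(\alpha^4)$, with

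$$
\zeta(h)=\frac{\cos4J+\cos2h}{\sin4J}. \tag{6}
$$

The pulse error thus converts a random field into a random Ising energy of order $\varepsilon^2$. The terms that free the walls are also of order $\varepsilon^2$, but each of them changes a random energy of order ε. The remaining processes start at order $\varepsilon^3$, or at order λ. Every process is therefore weak compared with the disorder it meets. The appendices turn this counting into a proof.

The use of a uniform field to cancel pulse errors goes back to Ref. [12]. A spin with a more accurate pulse was used to stabilize its neighbors in Ref. [13].

### D. The dressed spin

Let $\delta=\eta^{c_1}$, where $c_1>0$ is a small absolute constant fixed in Appendix B. Let ℓ be the largest odd integer with

$$
N:=2\ell+3\le\min(L,\delta^{-1/50}).
$$

For small η we have $\ell\ge40$. We choose $a$ so small that $T\le\delta^{-\ell/20}$ and $\delta^{1/10}=o(\eta^a)$. Constants $C,c$ depend at most on $J,\beta,s_0,\rho$.

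**Lemma 1.** *Let $i$ be protected. With probability at least $1-2\delta^{1/10}$ there is a traceless operator τ, supported within distance $\ell-4$ of $i$, such that*

$$
\|\tau-Z_i\|\le C\delta,\qquad \|U^{-2}\tau U^2-\tau\|\le C\delta^{\ell/8}. \tag{7}
$$

The lemma is proved in Appendix C.

*Proof of Theorem 1.* Iterating (7) gives $\|Z_i(2k)-Z_i\|\le C\delta+Ck\delta^{\ell/8}\le C\delta$ for $k\le T$. Odd times follow from $\|U^{-1}Z_iU+Z_i\|\le C\eta$. ∎

## IV. Effect of noise

We use the noise model of Ref. [1]. Each one-qubit or two-qubit gate is followed by a depolarizing channel of rate $p_1$ or $p_2$. The channel multiplies every Pauli string acting non-trivially on those qubits by $1-\frac43p_1$ or $1-\frac{16}{15}p_2$, respectively. Define

$$
e^{-\gamma}=\left(1-\tfrac43p_1\right)\left(1-\tfrac{16}{15}p_2\right)^2,
$$

and assume $\gamma\le1$. Let $\mathcal E$ be one noisy period in the Heisenberg picture, and let $\|O\|_2^2=2^{-L}\operatorname{Tr}O^\dagger O$.

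**Theorem 3 (noise-limited decay).** *For each of the three drives and each protected site $i$, with probability at least $1-\eta^a$, for all $0\le n\le T$,*

$$
\|\mathcal E^n(Z_i)-(-e^{-\gamma})^nZ_i\|\le\eta^a, \tag{8}
$$

$$
\|\mathcal E^n(Z_i)-(-e^{-\gamma})^nZ_i\|_2\le\eta^a(1+\gamma n)\,e^{-\gamma n}. \tag{9}
$$

*Proof.* Evolve τ through two noiseless periods, one gate at a time. At every stage it equals $\pm Z_i+O(\delta)$, and only $O(N)$ gates meet its support.

A channel Φ of rate $p$ satisfies $\Phi(Z_i)=zZ_i$ for a scalar $z$, and the map $\Phi-z\,\mathrm{id}$ has norm at most $Cp\le C\gamma$. Replacing Φ by $z$ at any stage therefore costs at most $C\gamma\delta$. The factors $z$ multiply to $e^{-2\gamma}$, and all the maps contract the operator norm. Telescoping and using (7), we obtain

$$
\mathcal E^2(\tau)=e^{-2\gamma}\tau+r,\qquad \|r\|\le CN\gamma\delta+C\delta^{\ell/8}\le\gamma\delta^{1/2}+C\delta^{\ell/8},
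$$

with $r$ traceless. Hence

$$
\mathcal E^{2k}(\tau)-e^{-2k\gamma}\tau=\sum_{j<k}e^{-2\gamma(k-1-j)}\,\mathcal E^{2j}(r).
$$

The operator norm of this sum is at most $\min(k,C/\gamma)\|r\|\le C\delta^{1/2}$.

Each layer of channels covers every qubit, so $\|\mathcal E(O)\|_2\le e^{-\gamma}\|O\|_2$ for traceless $O$. The same sum therefore has 2-norm at most

$$
Cke^{-2k\gamma}\|r\|\le C\delta^{1/2}(1+\gamma k)e^{-2k\gamma}.
$$

Finally, $\tau-Z_i$ and $\mathcal E(Z_i)+e^{-\gamma}Z_i$ are traceless and of norm $O(\delta)$. The two contraction properties thus let us replace τ by $Z_i$ and pass to odd $n$. ∎

Equation (8) covers every initial state. Equation (9) bounds the root-mean-square error over bitstrings *relative* to the decaying signal. For most bitstrings, the signal therefore reaches the shot-noise floor of $N_s$ samples at $n\simeq\ln N_s/(2\gamma)$, provided this time is below $T$ and $\ln N_s\ll\eta^{-a}$. This proves, for our drives, the size-independent lifetime estimated in Ref. [1].

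## V. Discussion and outlook

### A. Summary

Random couplings are not needed for site-resolved period doubling from arbitrary states over stretched-exponential times. Programmed longitudinal fields suffice, even with uniform couplings and pulses. Ising-even disorder still appears in the effective dynamics, but the hardware does not have to provide it.

Drive 1 passes the finite-time tests with varied initial states and local read-out proposed in Ref. [1]. So either Ising-even disorder is unnecessary for the asymptotic phase, or those tests cannot identify the phase before time $T$. There is no conflict with the field-only simulations of Ref. [1], which used $J=\pi/4$ and fully random fields on both sublattices.

### B. Directions for future research

Whether the lifetime is infinite remains open. Our iteration loses a fixed amount of spatial decay at each step, so it must stop. A Floquet version of the diagrammatic methods of Refs. [8,10] may go further.

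Our thresholds are far below present hardware errors, and we make no quantitative claim at those values. Equation (4) has no fitting parameter, which makes it a convenient experimental test of how far the mechanism extends. It would also be useful to combine these drives with local error correction [14], in order to outlast the decay in Theorem 3.

## Appendix A: Diagonalizing a window

We use a Kolmogorov–Arnold–Moser iteration in the spirit of Refs. [7,10], applied directly to a unitary. The window is short enough that the *total* perturbation in it is small, so no diagrammatic expansion is needed.

### 1. Setting and statement

Let Λ be an interval of $N\le\delta^{-1/50}$ sites. We work with operators on Λ that commute with $Z$ at both ends. They are $C^1$ functions of the random parameters $u=(u_j)$ on a set $\Gamma=\prod_j\Gamma_j$. Each $\Gamma_j\subset[0,\pi]$ is a union of at most four closed intervals.

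For a Pauli string $P$, let $|P|$ be the number of sites in the smallest interval containing its support. For $O=\sum_PO_P(u)P$ and $\mu\ge0$, define

$$
\|O\|_\mu=\sum_P|O_P|_*\,e^{\mu|P|},\qquad |F|_*=\sup_\Gamma|F|+\max_j\sup_\Gamma|\partial_jF|.
$$

This dominates the operator norm. Non-commuting strings overlap, so

$$
\|[O,O']\|_\mu\le2\|O\|_\mu\|O'\|_\mu. \tag{A1}
$$

Consequently, the Baker–Campbell–Hausdorff (BCH) series for $e^{iO_1}\cdots e^{iO_r}$ converges when $\sum_j\|O_j\|_\mu\le c$. Its degree-$d$ part has norm at most $(C\sum_j\|O_j\|_\mu)^d$.

A *transition* $t=(\sigma,f)$ takes the bitstring σ to $\sigma^f$ by flipping a nonempty set $f$ of interior sites. Write $O_t=\langle\sigma^f|O|\sigma\rangle$. For diagonal $D$, write $\omega_t[D]=D(\sigma^f)-D(\sigma)$.

Put $\kappa=\ln(1/\delta)$ and fix $0<w\le1$. We make two hypotheses.

**(H1)** $D_0$ is a sum of real diagonal terms on three consecutive sites. Each transition has a weight $w_t\in\{w,\sqrt w\}$, which is invariant under reversal and depends on σ only within distance 2 of $f$. Throughout Γ,

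$$
|\partial_j\omega_t[D_0]|\le w_t/\delta\ \text{ for all }j,\qquad |\partial_j\omega_t[D_0]|\ge\delta w_t\ \text{ for some }j=j(t).
$$

**(H2)** $V_0=V^{\rm slow}+V^{\rm fast}$, with both parts Hermitian. The only nonzero matrix elements of $V^{\rm fast}$ are transitions of weight $\sqrt w$, and

$$
y\left(1+\frac{\|V^{\rm fast}\|_\kappa}{w}\right)\le\delta^{41},\qquad y:=\frac{\|V^{\rm slow}\|_\kappa}{w}+\frac{\|V^{\rm fast}\|_\kappa}{\sqrt w}.
$$

**Proposition 2.** *Assume (H1) and (H2), with δ small. There are Hermitian $A_0,\dots,A_{K-1}$ and a real diagonal $D$, defined on all of Γ, with*

$$
\sum_k\|A_k\|_{\kappa/2}\le\delta,\qquad\|D-D_0\|_{\kappa/2}\le w.
$$

*Outside a subset of Γ of probability at most $\delta^{1/2}$, the unitary $W=e^{iA_0}\cdots e^{iA_{K-1}}$ satisfies*

$$
\|W^\dagger e^{iD_0}e^{iV_0}W-e^{iD}\|\le\delta^N.
$$

### 2. Small denominators

Let $s$ be the number of sites in the smallest interval containing $f$, which we call its hull. Fix a smooth function χ that is 0 on $[0,\frac12]$ and 1 on $[1,\infty)$. Put

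$$
\Delta_t=\delta^3w_t\,32^{-s},\qquad q_t(\omega)=\frac{\chi(|e^{i\omega}-1|/\Delta_t)}{e^{-i\omega}-1}.
$$

Then $|q_t^{(n)}|\le C\Delta_t^{-n-1}$ for $0\le n\le3$.

Given $D$ and a Hermitian $V$, define the off-diagonal operator $A$ by $A_t=q_t(\omega_t[D])V_t$. It is Hermitian because $q_t(-\omega)=\overline{q_t(\omega)}$. We claim that if $\kappa/2\le\mu\le\kappa$ and $\|D-D_0\|_\mu\le w$, then

$$
\|A\|_{\mu-15}\le C\delta^{-19}\|V\|_\mu/w. \tag{A2}
$$

If $V$ contains only transitions of weight $\sqrt w$, the denominator $w$ may be replaced by $\sqrt w$.

To prove this, expand the function $Q_f(\sigma)=q_{(\sigma,f)}(\omega_{(\sigma,f)}[D])$ as

$$
Q_f=\sum_{z\subset\Lambda}\widehat Q_{f,z}\prod_{x\in z}Z_x.
$$

Then $A=\sum_PV_P\,P\,Q_{f(P)}$, where the sum is over off-diagonal strings and $f(P)$ is the set flipped by $P$.

Suppose $z$ extends $r$ sites to the left of the hull and $r'$ sites to the right. First let $r,r'>2$, and let $x,x'$ be the extreme sites of $z$. Neither $w_t$ nor $\omega_t[D_0]$ depends on $\sigma_x$ or $\sigma_{x'}$. The remainder $\psi=\omega_t[D-D_0]$ is a multilinear polynomial in σ, and only strings meeting $f$ contribute to it. For $\sigma_x,\sigma_{x'}\in[-1,1]$ we therefore have

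$$
|\partial_{\sigma_x}\psi|_*\le2we^{-\mu r},\quad|\partial_{\sigma_{x'}}\psi|_*\le2we^{-\mu r'},\quad|\partial_{\sigma_x}\partial_{\sigma_{x'}}\psi|_*\le2we^{-\mu(r+r')}.
$$

Also $|\partial_j\omega_t[D]|\le3w_t/\delta$.

The coefficient $\widehat Q_{f,z}$ is a signed average of mixed differences in $\sigma_x,\sigma_{x'}$. It is thus bounded by the supremum of $\partial_{\sigma_x}\partial_{\sigma_{x'}}Q_f$, and likewise for its $u$-derivatives. In the chain rule at most three derivatives fall on $q_t$. Each costs a factor at most $Cw_t/(\delta\Delta_t)=C\delta^{-4}32^s$.

If $r\le2$, omit the left difference and use $1\le\delta^{-2}e^{-\mu r}$. Do the same on the right if $r'\le2$. In all cases,

$$
|\widehat Q_{f,z}|_*\le C\delta^{-19}\,2^{20s}\,w^{-1}e^{-\mu(r+r')}.
$$

At most $2^{s+r+r'}$ sets $z$ have given $r,r'$, and each lengthens $P$ by at most $r+r'$. Summing over $z$ and using $2^{21s}\le e^{15|P|}$ proves (A2). For the variant, multiply $Q_f$ by the indicator of $w_t=\sqrt w$, which is also independent of $\sigma_x,\sigma_{x'}$.

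### 3. Iteration

Split $V=V^{\rm d}+V^{\rm o}$ into diagonal and off-diagonal parts. Set $D_+=D+V^{\rm d}$, and define $V_+$ through the BCH series by

$$
e^{iV_+}=e^{-iV^{\rm d}}e^{-i(A+V^{\rm o})}e^{iV}e^{iA}.
$$

Suppose $u$ is *non-resonant*, meaning that $|e^{i\omega_t[D]}-1|\ge\Delta_t$ for all $t$. Then $e^{-iD}Ae^{iD}=A+V^{\rm o}$, and so

$$
e^{-iA}e^{iD}e^{iV}e^{iA}=e^{iD_+}e^{iV_+}. \tag{A3}
$$

Regarded as a power series in independent arguments $V$ and $A$, the operator $V_+$ has no linear term and vanishes at $V=0$. Thus, on all of Γ and for small $V$ and $A$,

$$
\|V_+\|_{\mu-15}\le C\|V\|_\mu\big(\|V\|_\mu+\|A\|_{\mu-15}\big). \tag{A4}
$$

Iterate $K=\lfloor\kappa/30\rfloor$ times. Write $\kappa_k=\kappa-15k\ge\kappa/2$ and $v_k=\|V_k\|_{\kappa_k}$.

In the first step, the two versions of (A2) give $\|A_0\|_{\kappa_1}\le C\delta^{-19}y$. We also have $v_0\le y$ and $v_0\le w+\|V^{\rm fast}\|_\kappa$. By (H2) and (A4), $v_1\le C\delta^{22}w\le\delta^{21}w$. Only $V^{\rm slow}$ has a diagonal part, so $\|D_1-D_0\|_\kappa\le\delta^{41}w$.

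For $k\ge1$, put $x_k=\delta^{-20}v_k/w$. Equations (A2) and (A4) give $\|A_k\|_{\kappa_{k+1}}\le C\delta x_k$ and $x_{k+1}\le x_k^2$. By induction,

$$
x_k\le\delta^{2^{k-1}},\qquad\|D_k-D_0\|_{\kappa_k}\le\delta^{20}w, \tag{A5}
$$

so (A2) applies at every step.

For small δ we have $2^{K-1}\ge\frac14\delta^{-(\ln2)/30}\ge N$, and hence $v_K\le\delta^N$. With $D=D_K$, all claims of the proposition follow for those $u$ that are non-resonant at every step.

### 4. Probability of a resonance

Fix $k$ and $t$. Reset σ to $+1$ at all sites farther than $s+2$ from the hull. This changes neither $w_t$ nor $\omega_t[D_0]$. By (A5), it changes $\omega_t[D_k]$ by at most $4\delta^{20}we^{-\kappa s/2}\le\Delta_t$. It therefore suffices to require $|e^{i\omega_t[D_k]}-1|\ge2\Delta_t$ for the reset transitions. For each $s$ there are at most $N2^{4s+4}$ of them.

For one such transition, fix all parameters except $u_{j(t)}$. On each interval of $\Gamma_{j(t)}$, the function $\omega_t[D_k]$ is monotone, with slope between $\delta w_t/2$ and $2w_t/\delta$ in modulus. It passes near at most $C/\delta$ multiples of $2\pi$. Each passage excludes a length at most $C\Delta_t/(\delta w_t)$. The failure probability is therefore at most $C\delta\,32^{-s}$.

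Summing over transitions and steps gives $CKN\delta\sum_s2^{-s}\le\delta^{1/2}$. This proves Proposition 2. ∎

## Appendix B: Normal forms of the three drives

Fix a protected site $i$. We take it to be even, since parity plays no role in Drive 3. Let $\Lambda=[i-\ell-1,i+\ell+1]$, whose ends are even. Define $U_\Lambda$ by keeping the gates inside Λ, making the two end pulses perfect, and deleting the errors on gates that touch the ends.

**Lemma 3.** *For each drive there is a set Γ as in Appendix A, with $\Pr(u\notin\Gamma)\le\delta^{1/10}$, on which*

$$
U_\Lambda^2=Ge^{iS}\,e^{iD_0}e^{iV_0}\,e^{-iS}G^\dagger
$$

*up to a phase. Here $D_0,V_0$ satisfy (H1) and (H2), and $S$ is Hermitian with $\|S\|_\kappa\le\delta$. The unitary $G$ commutes with $Z$ on protected sites, and conjugation by it enlarges supports by at most two sites on each side.*

Write $x\lesssim x'$ if $x\le\delta^{-p}x'$ for an absolute constant $p$ and all small η. Then $N\lesssim1$, and an operator on boundedly many consecutive sites has $\|O\|_\kappa\lesssim\max_P|O_P|_*$. We fix $c_1$ last, so that $\eta^{1/2}$ is smaller than each of the finitely many powers of δ needed below.

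### 1. Gate errors and the echo

Move all errors to the right-hand end of $U_\Lambda^2$, conjugating them by ideal gates. Each still acts on boundedly many consecutive sites. After conjugation by the $Ge^{iS}$ constructed below, their generators have total κ-norm $\lesssim\lambda$. By BCH, they add a term of norm $\lesssim\lambda$ to $V_0$, which we assign to $V^{\rm slow}$.

It remains to treat the ideal circuit. Write $g_j=\pi/2-\alpha_j$, $H=\sum_jJ_jZ_jZ_{j+1}$ and $G_0=e^{i\sum_jh_jZ_j/2}$. Cancelling the two global spin flips shows that the ideal two-period unitary is $G_0\,\mathcal U\,G_0^\dagger$ up to a phase, where

$$
\mathcal U=e^{iB_+}e^{-iH}e^{iB_-}e^{-iH},\qquad B_\pm=\sum_j\alpha_j(X_j\cos h_j\pm Y_j\sin h_j). \tag{B1}
$$

Let $m_j=(Z_{j-1}+Z_{j+1})/2$, and let $\Pi_j=1-m_j^2$ project onto antiparallel neighbors. The index $o$ runs over the odd sites of Λ.

We will use the following fact twice. *If a transition flips an even spin, it changes $\Pi_o$ at the odd site immediately to the left of the leftmost such spin.*

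### 2. Drive 1

Here $\alpha_j=\alpha=\varepsilon/2$ in the interior, and $u=(h_o)$. With $\mathcal TO=e^{iH}Oe^{-iH}$,

$$
\mathcal U=e^{-2iH}e^{i\mathcal T^2B_+}e^{i\mathcal TB_-}.
$$

The first-order term $\mathcal T^2B_++\mathcal TB_-$ is a sum of single flips. Those with antiparallel neighbors commute with $H$. Since $\cos h_j=0$ on even sites, they add up to

$$
H_1=2\alpha\sum_o\cos h_o\,X_o\Pi_o.
$$

On the other flips, $\mathcal T^2$ acts as $e^{\pm8iJ}\ne1$. Dividing them by $e^{\pm8iJ}-1$ gives a Hermitian $S'$ with $\|S'\|_\kappa\lesssim\alpha$ and

$$
\mathcal T^2S'-S'=\mathcal T^2B_++\mathcal TB_--H_1.
$$

By BCH,

$$
e^{-iS'}\mathcal Ue^{iS'}=e^{-2iH+iH_1}e^{i(H_2+H_3)},\qquad\|H_3\|_\kappa\lesssim\alpha^3, \tag{B2}
$$

where $H_2$ is a sum of commutators of first-order terms.

Each first-order term flips one site $j$, is diagonal on $j\pm1$, and depends only on the field $h_j$. Terms at distance two or more commute. Hence $H_2=\sum_j(d_j+F_j)$, where $F_j$ flips both $j$ and $j+1$, and $d_j$ is $Z_j$ times a function of $Z_{j\pm1}$.

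The term $d_j$ is the same as when only the pulse at $j$ is imperfect. Comparing traces with (5) shows that, for parallel neighbors,

$$
d_j(1-\Pi_j)=-\alpha^2\zeta(h_j)\,m_jZ_j.
$$

For even $j$ we have $d_j\Pi_j=0$, because in that sector the two kicks are $e^{\pm i\alpha Y_j}$ and cancel exactly.

Now conjugate by the commuting controlled Hadamard gates

$$
R=\prod_o\left[1-\Pi_o+\Pi_o\frac{X_o+Z_o}{\sqrt2}\right],
$$

and put $G=G_0R$ and $S=RS'R$. This conjugation preserves $H=2J\sum_om_oZ_o$ and every even $Z$, and it exchanges $X_o\Pi_o$ with $Z_o\Pi_o$. In particular,

$$
RZ_{o\pm1}Z_oR=m_oZ_o+Z_{o\pm1}X_o\Pi_o.
$$

Collecting the diagonal terms of (B2) through second order gives

$$
D_0=\sum_oZ_o\Big\{2\alpha\cos h_o\,\Pi_o-\big[4J+\alpha^2\zeta(h_o)+\alpha^2\zeta_o\big]m_o\Big\}. \tag{B3}
$$

The bounded constants $\zeta_o$ come from the even neighbors and do not depend on $u$.

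Set $w=\alpha^2$. Give weight $\alpha^2$ to transitions that flip only odd spins with parallel neighbors, and weight α to all others. Let $V^{\rm fast}$ be the off-diagonal part of $RH_2R$. Each of its terms flips an even spin, or an odd spin with antiparallel neighbors. It therefore contains only transitions of weight α.

Another application of BCH now yields $V_0=V^{\rm fast}+V^{\rm slow}$, with

$$
\|V^{\rm fast}\|_\kappa\lesssim\alpha^2,\qquad\|V^{\rm slow}\|_\kappa\lesssim\alpha^3+\lambda\lesssim\alpha^{5/2}.
$$

The left side of the inequality in (H2) is thus $\lesssim\alpha^{1/2}$, and (H2) holds.

For (H1), take $\Gamma_o=\{h:|\sin2h|\ge4\delta\}$, so that $\Pr(u\notin\Gamma)\le CN\delta$. There are two cases.

- A transition of weight α either changes some $\Pi_o$, or flips some $o$ with $\Pi_o=1$ before and after. By (B3), its $h_o$-derivative has modulus at least $2\alpha|\sin h_o|-C\alpha^2\ge\delta\alpha$. All its derivatives are $O(\alpha)$.
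- A transition of weight $\alpha^2$ leaves every first-order term of (B3) unchanged, so all its derivatives are $O(\alpha^2)$. At a flipped site the derivative has modulus $4\alpha^2|\sin2h_o/\sin4J|\ge\delta\alpha^2$.

This proves the lemma for Drive 1.

### 3. Drive 2

Again $u=(h_o)$. Now $\mathcal U$ conserves every even $Z$. At each odd site it acts as the matrix $M$ of Sec. III C, with $\alpha=\beta$ and $\vartheta=J_{o-1}Z_{o-1}+J_oZ_{o+1}$.

Fix $o$, write $h=h_o$, and let $\Omega_\pm\in[0,\pi]$ be the angles for parallel and antiparallel neighbors. Equation (5) gives

$$
\sin^2\Omega_\pm\ge\tfrac12\sin^2\beta\,\sin^22h,\qquad\Omega_\pm'=-\frac{2\sin^2\beta\,\sin2h}{\sin\Omega_\pm}. \tag{B4}
$$

With $\xi_o=\cot^2\beta\,\cos2J_{o-1}\cos2J_o$, it also gives

$$
|\sin^2\Omega_+-\sin^2\Omega_-|=\sin^22\beta\;|\sin2J_{o-1}\sin2J_o|\;|\cos2h-\xi_o|. \tag{B5}
$$

Define $\Gamma_o$ by the conditions $|\sin2h|\ge\delta^{1/3}$ and $|\cos2h-\xi_o|\ge\delta^{1/3}$. It consists of at most four intervals, and $\Pr(u\notin\Gamma)\le CN\delta^{1/6}\le\delta^{1/10}$.

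On each interval, the eigenvalues of $M$ are at least $c\delta^{1/3}$ apart. In each sector of the neighboring spins, $M$ therefore has a smooth diagonalizing unitary with derivative $\lesssim1$. Let $R$ be the product of these controlled rotations, and set $G=G_0R$ and $S=0$. Then

$$
D_0=\sum_oZ_o\big[\Omega_{o,+}(1-\Pi_o)+\Omega_{o,-}\Pi_o\big].
$$

Take $w=1$ and $V^{\rm fast}=0$. Since $\|V_0\|_\kappa\lesssim\lambda$, (H2) holds.

Every transition changes some term of $D_0$ by $\pm2\Omega_+$, $\pm2\Omega_-$ or $\pm\Omega_+\pm\Omega_-$. By (B4), both $\Omega_\pm'$ have the same sign, and their moduli lie between $c\delta^{1/3}$ and $C$. For $x,x'\in(0,1]$ we have $|1/x-1/x'|\ge|x^2-x'^2|/2$. Together with (B5), this gives $|\Omega_+'-\Omega_-'|\ge c\delta^{2/3}\ge\delta$. Thus (H1) holds.

### 4. Drive 3

Here $u=(J_j)$ and $\Gamma_j=[0,\pi]$. Take $G=G_0$, $S=0$, $D_0=-2H$, $w=1$ and $V^{\rm fast}=0$. Every derivative $\partial_j\omega_t[D_0]$ is $0$ or $\pm4$, and it is nonzero for the bond to the left of the leftmost flip. This gives (H1), and $\|V_0\|_\kappa\lesssim\lambda$ gives (H2). The proof of Lemma 3 is complete. ∎

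## Appendix C: From the window to the ring

Put $\widetilde G=Ge^{iS}W$. By Proposition 2 and Lemma 3, with probability at least $1-2\delta^{1/10}$,

$$
\|\widetilde G-G\|\le2\delta,\qquad\|U_\Lambda^2-\widetilde Ge^{iD}\widetilde G^\dagger\|\le\delta^N, \tag{C1}
$$

after removing an overall phase from $U_\Lambda^2$. We work on this event.

Call an operator *inner* if it is supported within distance $\ell-4$ of $i$. Two periods contain four layers of two-qubit gates, so $U^2$ and $U_\Lambda^2$ evolve inner operators identically.

### 1. Locality and the proof of Lemma 1

Let $I$ be the set of sites within distance $\ell/2$ of $i$. We claim that *if $O$ is supported in $I$ and $\|O\|\le1$, then $\widetilde GO\widetilde G^\dagger$ is within $\delta^{\ell/8}$ of an inner operator.*

At fixed $u$, define $\|O\|_I=\sum_P|O_P|\,\delta^{-e(P)/2}$. Here $e(P)$ is the number of sites by which the interval $I$ must be extended to contain the support of $P$. Initially $\|O\|_I\le2^{|I|}$, by Cauchy–Schwarz. As in (A1),

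$$
\|[A,O]\|_I\le2\|A\|_{\kappa/2}\|O\|_I.
$$

Conjugation by $e^{iS}W$ therefore increases this norm by at most a factor $e^{4\delta}\le2$. After this conjugation, delete the strings that reach farther than $\ell-6$ from $i$. The error is at most $2^{\ell+2}\delta^{\ell/4-3}\le\delta^{\ell/8}$. Conjugation by $G$ adds at most two sites on each side, which proves the claim. The construction preserves tracelessness.

Let τ be the resulting inner approximation to $\widetilde GZ_i\widetilde G^\dagger$. Since $Z_i$ commutes with both $G$ and $D$, (C1) gives both bounds in (7). ∎

### 2. Proof of Theorem 2

By the proof of Theorem 1, the term of each even site in $(-1)^nLC_b(n)$ is $1+O(\delta^{1/10})$. For an odd site $o$, center the window at $i=o-1$ and put

$$
O_k=e^{-ikD}\,G^\dagger Z_oG\,e^{ikD},\qquad G^\dagger Z_oG=Z_o(1-\Pi_o)+X_o\Pi_o.
$$

The strings of $D$ longer than $\ell/4$ have total norm at most $\delta^{\ell/8}$. All strings of $D$ commute, so $O_k$ is within $2k\delta^{\ell/8}$ of a unitary supported in $I$. The locality claim and (C1) give

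$$
\|U^{-2}\widetilde GO_k\widetilde G^\dagger U^2-\widetilde GO_{k+1}\widetilde G^\dagger\|\le C(k+1)\delta^{\ell/8}.
$$

Since $T^2\delta^{\ell/8}\le\delta^{\ell/40}\le\delta$, summing over steps yields $\|Z_o(2k)-GO_kG^\dagger\|\le C\delta$ for $k\le T$.

The state $G^\dagger|b\rangle$ equals $R|b\rangle$ up to a phase. If $b_{o-1}=b_{o+1}$, then $b_o\langle b|GO_kG^\dagger|b\rangle=1$. Otherwise spin $o$ in $R|b\rangle$ is an $X$ eigenstate with eigenvalue $b_o$, and

$$
b_o\langle b|GO_kG^\dagger|b\rangle=\sum_\sigma|\langle\sigma|R|b\rangle|^2\cos\big(k\,\omega_{(\sigma,\{o\})}[D]\big).
$$

The weights do not depend on the fields, and $D$ is defined on all of Γ. We may therefore average this expression over Γ, at a cost $O(\delta^{1/10})$.

Put $n=2k$ and fix all fields except $h=h_o$. By (B3) and $\|D-D_0\|_{\kappa/2}\le\alpha^2$, the argument of the cosine is $\pm n\varepsilon\,\theta(h)$, where

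$$
\theta(h)=\cos h+r(h),\qquad|r|+|r'|\le C\varepsilon.
$$

If $n\le\varepsilon^{-3/2}$, dropping $r$ costs $O(\varepsilon^{1/2})$. Up to $O(\delta)$, the average over $h$ is then

$$
\frac1\pi\int_0^\pi\cos(n\varepsilon\cos h)\,dh=\mathcal J_0(n\varepsilon).
$$

If $n>\varepsilon^{-3/2}$, insert $1=(r'-\theta')/\sin h$ into $\int_{\Gamma_o}e^{in\varepsilon\theta}dh$. The $r'$ term is $O(\varepsilon/\delta)$. On $\Gamma_o$, the function $1/\sin h$ has supremum and total variation $O(1/\delta)$. Integration by parts therefore bounds the $\theta'$ term by $C/(n\varepsilon\delta)\le C\varepsilon^{1/2}/\delta$. In this range we also have $|\mathcal J_0(n\varepsilon)|\le C\varepsilon^{1/4}$.

In both ranges, the term of an odd site with antiparallel neighbors is $\mathcal J_0(n\varepsilon)+O(\delta^{1/10})$. Odd $n$ follows from $\|U^{-1}Z_oU+Z_o\|\le C\varepsilon$ and $|\mathcal J_0'|\le1$. Averaging over sites gives (4). ∎

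## References

[1] M. Ippoliti, K. Kechedzhi, R. Moessner, S. L. Sondhi and V. Khemani, PRX Quantum **2**, 030346 (2021); arXiv:2007.11602.

[2] V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016); D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016); C. W. von Keyserlingk, V. Khemani and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016).

[3] X. Mi *et al.*, Nature **601**, 531 (2022).

[4] V. Khemani, R. Moessner and S. L. Sondhi, arXiv:1910.10745.

[5] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[6] W. De Roeck and V. Verreet, arXiv:1911.01998; M. Collura, A. De Luca, D. Rossini and A. Lerose, arXiv:2110.14705.

[7] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[8] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

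[9] D. S. Borgnia *et al.*, arXiv:2612.43760.

[10] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[11] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[12] D. J. Luitz, R. Moessner, S. L. Sondhi and V. Khemani, Phys. Rev. X **10**, 021046 (2020).

[13] N. Euler, A. Braemer, L. Benn and M. Gärttner, arXiv:2402.04078.

[14] B. Fauseweh, arXiv:2610.18124.
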